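# A bending theory for viscoplastic plates and its failure in the rate-independent case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The plastic strain of a thin sheet acts as a prestrain that depends on the loading history. We study its evolution in three-dimensional finite plasticity with kinematic hardening and without gradient regularization, in the limit of vanishing thickness and in the regime of large bending. For plates, the evolutionary limit in this regime has been an open problem. We show that the answer depends on the flow rule. For a viscoplastic flow rule, incremental solutions converge to solutions of a nonlinear bending theory with an evolving spontaneous curvature. No relation between time step and thickness is needed. For a rate-independent flow rule, convergence holds for each fixed time partition, but the expected convergence to energetic solutions is false. We give a counterexample for a homogeneous, isotropic von Mises plate, driven by a prestrain that is smooth in time. Starting from well-prepared data, the plate develops fine plastic corrugations, and its limit is not even in elastic equilibrium.

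**MSC-2020:** 74C15, 74C20, 74K20, 49J45

## 1 Introduction

**Motivation.** A sheet that has been bent beyond its elastic range retains a curvature, because the plastic strain varies across its thickness. For a *prescribed* strain of this kind, bending theories have been derived from nonlinear elasticity in great generality [4, 17, 19]. In plasticity the strain is an unknown, and one has to pass to the limit in an evolution problem.

Starting from finite plasticity, this has been done for small strains in the bulk [13], for plates in the von Kármán and lower energy regimes [5], and for rods in the bending regime [15]. In each case the limit is an energetic solution of the reduced model. To our knowledge no such result is known for plates in the bending regime. This is the problem we address.

**Scope and main results.** On the rescaled plate $\Omega=S\times(-\frac12,\frac12)$ we consider the energy

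$$\mathcal E_h(t,y,z)=\int_\Omega \frac1{h^2}W\Big(\nabla_hy\,\big(\mathrm{Id}-hB(t)\big)(\mathrm{Id}+hz)^{-1}\Big)+\beta|z|^2-f(t)\cdot y\;dx.\tag{1.1}$$

Here $h$ is the thickness, $y$ the deformation, and $\mathrm{Id}+hz\in SL(3)$ the plastic strain. The plate is loaded by a force $f$ and by a prestrain $B$, for instance of thermal origin. The dissipation is of von Mises type, with a viscosity $\nu\ge0$.

The limit energy $\mathcal E_0$ is defined on isometric immersions. It is a bending energy whose spontaneous curvature is the first moment of $z+B$ across the thickness. We prove three results.

1. For a fixed time partition, the rate-independent incremental problems converge to those of $\mathcal E_0$ (Theorem 2.3).
2. For $\nu>0$, incremental solutions converge to a solution of the viscoplastic plate model whenever thickness and time step tend to zero (Theorem 2.5).
3. For $\nu=0$ the analogous statement is false (Theorem 2.6).

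The failure comes from the isometry constraint. Consider a plastic strain that oscillates in stripes. If the rulings of the plate are parallel to the stripes, the curvature can follow the oscillation. If they cross the stripes, it cannot. Turning the rulings therefore changes the stiffness that the oscillation experiences. We construct a loading cycle that uses this change to amplify the oscillation by a fixed factor, however small the cycle is. A rate-independent material can run through infinitely many such cycles in finite time. Viscosity limits the rate of amplification and restores compactness.

**Methods and earlier work.** Our starting point is the work of Böhnlein, Neukamm, Padilla-Garza and Sander [4] on prestrained composite plates. They characterize all limits of the nonlinear strain. In particular they show that every membrane strain is attained, even where the plate is flat, using a wrinkling ansatz from [17] (see also [2]). The effect of a prestrain then reduces to an orthogonal projection, as in [3], and convergence of the energy forces strong convergence of the strain.

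We apply this idea to the plastic strain. The full characterization is needed, since we control neither the membrane part of $z$ nor the flat regions of the limit. It yields a quantitative statement (Corollary 3.3): in elastic equilibrium, the loss of compactness of the stress is bounded by that of the plastic strain.

The standard route to rate-independent limits is the construction of mutual recovery sequences [12]. It is followed in [13, 5], in [9] for plates derived from linearized plasticity, and in [15], where strain gradient terms are added that vanish in the limit. Theorem 2.6 shows that such sequences do not exist in general for (1.1). A bending model for viscoelastic rods was recently derived in [16].

Several further ingredients are known from other contexts:

- Propagation of compactness by a Gronwall argument is familiar from viscoelasticity [6].
- The identification of the flow rule follows the energy–dissipation method for marginal functionals in [11].
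- Pointwise minimization over curvatures with zero determinant goes back to [18], and oscillations of isometries are analyzed in [14].
- That switching between two stable systems can cause instability is classical in control theory [8].

**Organization.** Section 2 contains the models and the main theorems. Section 3 describes the limits of the elastic strain. Section 4 constructs the loading of the counterexample. All proofs are collected in Section 5.

## 2 The models and the convergence results

### 2.1 The three-dimensional model

Let $S\subset\mathbb R^2$ be a bounded convex domain with piecewise $C^1$ boundary. We write $x=(x',x_3)$ and $\nabla_h=(\nabla',h^{-1}\partial_3)$. Integrals in $x_3$ run over $(-\frac12,\frac12)$, and $\|\cdot\|$ is the $L^2$ norm. The space of trace-free $3\times3$ matrices is $\mathbb M$, and $\operatorname{dev}$ is the orthogonal projection onto it. For $G\in\mathbb R^{3\times 3}$, $G'$ is its upper left $2\times2$ block. The map $\iota$ extends a $2\times2$ matrix by zeros.

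**Assumption 2.1 (Material and loads).**

1. $W$ is frame indifferent and equals $+\infty$ outside $GL^+(3)$. It is $C^1$ on $GL^+(3)$ and $C^3$ near $SO(3)$. Moreover $W(\mathrm{Id})=0$, and
$$W(F)\ge c\operatorname{dist}^2(F,SO(3)),\qquad |F^\top DW(F)|\le C\big(\sqrt{W(F)}+W(F)\big).$$
2. The hardening modulus $\beta$ and the yield stress $\sigma$ are positive. The plastic strain is confined to a compact neighbourhood $\mathcal K$ of $\mathrm{Id}$ in $SL(3)$.
3. $B\in C^1([0,T];L^\infty(\Omega;\mathbb R^{3\times3}))$ and $f\in C^1([0,T];L^2(\Omega;\mathbb R^3))$.

The stress bound and the set $\mathcal K$ are as in [13]; see also [1]. We write $W(\mathrm{Id}+G)=Q(G)+O(|G|^3)$ with $Q(G)=\mathbb LG:G$. An example with $Q(G)=|\operatorname{sym}G|^2$ is $W(F)=\operatorname{dist}^2(F,SO(3))+(\log\det F)^4$ on $GL^+(3)$.

A *state* is a pair $(y,z)$, where $y\in H^1(\Omega;\mathbb R^3)$ has mean zero and $z$ is measurable with values in $\mathcal Z_h:=\{z:\mathrm{Id}+hz\in\mathcal K\}$. We denote the argument of $W$ in (1.1) by $F_{\rm el}$ and set
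$$w_h:=h^{-2}W(F_{\rm el})+\beta|z|^2.$$

Let $d$ be the distance on $SL(3)$ induced by the length $\int|\dot PP^{-1}|\,ds$, and put $d_h(z,\hat z):=h^{-1}d(\mathrm{Id}+hz,\mathrm{Id}+h\hat z)$. The dissipation density for a time step of length $\tau$ is
$$\psi_\tau(z,\hat z):=\sigma\,d_h(z,\hat z)+\frac{\nu}{2\tau}\,d_h(z,\hat z)^2 .$$

Existence results for finite plasticity such as [10] require gradient terms. Without them, the customary solution concept is approximate incremental minimization [12, 13].

**Definition 2.2 (Incremental solutions).** Let $0=t_0<t_1<\dots<t_{\bar k}=T$ be a partition with steps $\tau_k=t_k-t_{k-1}$, and let $\alpha>0$. States $(y_{h,k},z_{h,k})$ form an *$\alpha$-solution* if, for every $k\ge1$, the state $(y_{h,k},z_{h,k})$ minimizes
$$(y,z)\mapsto\mathcal E_h(t_k,y,z)+\int_\Omega\psi_{\tau_k}(z_{h,k-1},z)\,dx$$
up to an error $\alpha\tau_k$. We write $(y_h(t),z_h(t))$ for the right-continuous piecewise constant interpolant.

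Such solutions exist for all initial data, since $\mathcal E_h$ is bounded below.

### 2.2 The limit model and the main theorems

Let $\mathcal V$ be the set of $v\in H^2(S;\mathbb R^3)$ with mean zero and $\nabla'v^\top\nabla'v=\mathrm{Id}$. The second fundamental form $\mathrm{II}_v:=\nabla'v^\top\nabla'(\partial_1v\wedge\partial_2v)$ takes values in the cone
$$\mathcal C:=\{K\in\mathbb R^{2\times2}_{\rm sym}:\det K=0\}.$$
We equip $L^2(\Omega;\mathbb R^{3\times3}_{\rm sym})$ with the scalar product $\int_\Omega\mathbb LG:\hat G$. Let $P^\perp$ be the projection onto the orthogonal complement of
$$\mathbf H_{\rm rel}:=\big\{\iota(M)+\operatorname{sym}(a\otimes e_3):\ M\in L^2(S;\mathbb R^{2\times2}_{\rm sym}),\ a\in L^2(\Omega;\mathbb R^3)\big\}.$$
For $v\in\mathcal V$ and $z\in L^2(\Omega;\mathbb M)$ we define the elastic strain, the energy and the driving stress by
$$\begin{aligned}A(t,v,z)&:=P^\perp\big(\iota(x_3\mathrm{II}_v)-\operatorname{sym}(z+B(t))\big),\\ \mathcal E_0(t,v,z)&:=\int_\Omega Q(A)+\beta|z|^2-f(t)\cdot v\,dx,\\ \Sigma(t,v,z)&:=2\operatorname{dev}(\mathbb LA)-2\beta z .\end{aligned}$$
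Then $D_z\mathcal E_0=-\Sigma$ and $\partial_t\mathcal E_0=-\int_\Omega(2\mathbb LA:\dot B+\dot f\cdot v)\,dx$.

The projection is explicit. Put $Q_2(K):=\min_aQ(\iota(K)+a\otimes e_3)$, $Z:=\operatorname{sym}(z+B)'$ and $Z_{\rm eff}:=12\int x_3Z\,dx_3$. Then
$$\int_\Omega Q(A)=\frac1{12}\int_SQ_2(\mathrm{II}_v-Z_{\rm eff})+\int_\Omega Q_2\Big(Z-\int Z\,dx_3-x_3Z_{\rm eff}\Big).\tag{2.1}$$
Thus $Z_{\rm eff}$ is the spontaneous curvature, and the last term is a residual energy that does not depend on $v$.

Assumption 2.1 is in force throughout.

**Theorem 2.3 (Fixed partitions).** *Let $\nu=0$, fix a partition, and let $\alpha_h\to0$. Consider $\alpha_h$-solutions with $z_{h,0}\to z_0$ in $L^2$. Along a subsequence, $y_{h,k}\to v_k$ in $H^1$ and $z_{h,k}\to z_k$ in $L^2$ for all $k\geq1$, where $(v_k,z_k)$ minimizes*
$$(v,z)\mapsto\mathcal E_0(t_k,v,z)+\sigma\|z-z_{k-1}\|_{L^1}\quad\text{on }\mathcal V\times L^2(\Omega;\mathbb M).\tag{2.2}$$

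(Proof in Section 5.3.)

**Definition 2.4 (Well-prepared data, stability).** Initial states are *well prepared* for $(v^0,z^0)$ if $y_{h,0}\to v^0$ in $H^1$, $z_{h,0}\to z^0$ in $L^2$, and
$$\mathcal E_h(0,y_{h,0},z_{h,0})\to\mathcal E_0(0,v^0,z^0)=\min_{\mathcal V}\mathcal E_0(0,\cdot,z^0).$$
A pair $(v,z)$ is *stable* at time $t$ if $\mathcal E_0(t,v,z)\le\mathcal E_0(t,\hat v,\hat z)+\sigma\|\hat z-z\|_{L^1}$ for all $(\hat v,\hat z)$.

For $\nu>0$ let $\Psi(\xi):=\sigma|\xi|+\frac\nu2|\xi|^2$, with convex conjugate $\Psi^*$. The map
$$g(\Sigma):=\nabla\Psi^*(\Sigma)=\frac1\nu\big(|\Sigma|-\sigma\big)_+\frac{\Sigma}{|\Sigma|}$$
is Lipschitz and satisfies $g(0)=0$.

**Theorem 2.5 (Viscoplastic plates).** *Let $\nu>0$ and $\alpha_h\to0$. Consider $\alpha_h$-solutions with well-prepared data, on arbitrary partitions whose mesh tends to zero. Then there is $z\in H^1(0,T;L^2(\Omega;\mathbb M))$ with $z(0)=z^0$ such that, along a subsequence:*

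*(a) $\sup_t\|z_h(t)-z(t)\|\to0$.*

*(b) For every $t$, the sequence $y_h(t)$ is precompact in $H^1$, and all its accumulation points minimize $\mathcal E_0(t,\cdot,z(t))$.*

*(c) For almost every $t$, one of these accumulation points $v(t)$ satisfies the flow rule*
$$\dot z(t)=g\big(\Sigma(t,v(t),z(t))\big)\quad\text{a.e. in }\Omega .$$

(Proof in Section 5.4.)

For $\nu=0$, the theory of [12, 13] would predict convergence to an energetic solution. By definition, such a solution is stable at all times and satisfies an energy balance. Already stability fails.

**Theorem 2.6 (Failure in the rate-independent case).** *Let $S=(0,1)^2$, $T=1$, $\nu=0$, $f=0$, $Q(G)=|\operatorname{sym}G|^2$ and $\beta\le\frac1{200}$. There exist curves $B,z\in C^\infty([0,1];L^\infty(\Omega))$ independent of $x'$, a pair $(v^0,z^0)$ that is stable at $t=0$, and an open interval $T_*\subset(0,1)$ with the following property.*

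*For every sequence $\alpha_h\to0$ there are partitions with vanishing mesh and initial states well prepared for $(v^0,z^0)$, such that all corresponding $\alpha_h$-solutions satisfy:*

*(a) $z_h(t)\rightharpoonup z(t)$ in $L^2$ for all $t$.*

*(b) For $t\in T_*$, every accumulation point $v$ of $y_h(t)$ is flat, that is, $\mathrm{II}_v=0$.*

*However, for $t\in T_*$ no flat deformation is a local minimizer of $\mathcal E_0(t,\cdot,z(t))$. In particular, the limit is not an energetic solution.*

(Proof in Section 5.6.)

**Remark 2.7 (Scope of the counterexample).** By the triangle inequality, $\alpha_h$-solutions are stable for the three-dimensional problem up to vanishing errors. Theorem 2.6 thus shows that stability does not pass to the limit, which rules out mutual recovery sequences.

The theorem concerns incremental solutions and loading by a prestrain. We do not decide whether the failure also occurs under dead loads alone, or for time-continuous three-dimensional solutions should these exist.

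## 3 Limits of the elastic strain

Let $E_h(y):=h^{-1}\big(\sqrt{\nabla_hy^\top\nabla_hy}-\mathrm{Id}\big)$. We use the following known result. Part (a) is due to Friesecke, James and Müller [7], in the form recalled in [4, Section 3.1]. Part (b) is [4, Proposition 3.2(b)] with a corrector that does not depend on the fast variable.

**Proposition 3.1 (Attainable strains).**

*(a) Let $y_h$ have mean zero and satisfy $\|\operatorname{dist}(\nabla_hy_h,SO(3))\|\le Ch$. Along a subsequence, $y_h\to v\in\mathcal V$ in $H^1$ and $E_h(y_h)\rightharpoonup\iota(x_3\mathrm{II}_v)+\chi$ in $L^2$, for some $\chi\in\mathbf H_{\rm rel}$.*

*(b) For all $v\in\mathcal V$ and $\chi\in\mathbf H_{\rm rel}$ there are $y_h\to v$ in $L^2$ such that $E_h(y_h)\to\iota(x_3\mathrm{II}_v)+\chi$ strongly in $L^2$, and*
$$h\|E_h(y_h)\|_{L^\infty}+\|\det\nabla_hy_h-1\|_{L^\infty}\to0 .$$

Set $\lambda:=h^{-1/4}$. Given states $(y_h,z_h)$ at times $t_h$, we call sets $\mathcal G_h\subset\Omega$ *good* if $w_h\le\lambda^2$ on $\mathcal G_h$ and $|\Omega\setminus\mathcal G_h|\to0$. On $\mathcal G_h$ we define
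$$A_h:=h^{-1}\Big(\sqrt{F_{\rm el}^\top F_{\rm el}}-\mathrm{Id}\Big),\qquad\Sigma_h:=2\operatorname{dev}(\mathbb LA_h-\beta z_h),\tag{3.1}$$
and we extend both by zero.

**Proposition 3.2 (Weakly convergent plastic strains).** *Let $t_h\to t$, and let $z_h\rightharpoonup z$ in $L^2$, where $z_h$ takes values in $\mathcal Z_h$. Then $z$ is trace-free, and the following hold.*

*(a) Let $\mathcal E_h(t_h,y_h,z_h)$ be bounded and let $\mathcal G_h$ be good. Along a subsequence, $y_h\to v\in\mathcal V$ in $H^1$, and with $A=A(t,v,z)$,*
$$\mathcal E_h(t_h,y_h,z_h)=\mathcal E_0(t,v,z)+\int_\Omega Q(A_h-A)+\beta\|z_h-z\|^2+\int_{\Omega\setminus\mathcal G_h}\frac{W(F_{\rm el})}{h^2}+o(1).$$

*(b) For every $\hat v\in\mathcal V$ there are $\hat y_h$ with*
$$\mathcal E_h(t_h,\hat y_h,z_h)\le\mathcal E_0(t,\hat v,z)+C\|z_h-z\|^2+o(1).$$
*The constant $C$ depends only on the material.*

**Corollary 3.3 (Control of the stress).** *In the situation of Proposition 3.2(a), suppose that $y_h$ minimizes $\mathcal E_h(t_h,\cdot,z_h)$ up to an error $o(1)$.Then, along the same subsequence,*
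$$\|A_h-A\|^2+\|\Sigma_h-\Sigma(t,v,z)\|^2+\int_{\Omega\setminus\mathcal G_h}w_h\le C\|z_h-z\|^2+o(1).$$
*If $z_h\to z$ strongly, then $v$ minimizes $\mathcal E_0(t,\cdot,z)$.*

(Proofs in Section 5.2.)

## 4 A loading cycle that amplifies oscillations

In this section the material is that of Theorem 2.6, and $B$ depends only on $t$ and $x_3$. We write $G_i:=e_i\otimes e_i\in\mathbb R^{2\times2}$ for $i=1,2$.

### 4.1 The problem on a single fibre

For $K\in\mathbb R^{2\times2}_{\rm sym}$ and $z\in L^2((-\frac12,\frac12);\mathbb M)$, define $Z$ and $Z_{\rm eff}$ as in (2.1), and put
$$A':=x_3K-Z+\int Z\,dx_3,\qquad\mathfrak e(K,z):=\int|A'|^2+\beta|z|^2\,dx_3,\qquad\Sigma:=2\operatorname{dev}\iota(A')-2\beta z .$$
Then $\mathcal E_0(t,v,z)=\int_S\mathfrak e(\mathrm{II}_v(x'),z(x',\cdot))\,dx'$. Since $\mathfrak e$ is quadratic,
$$\mathfrak e(K+\delta K,z+\delta z)=\mathfrak e(K,z)+\tfrac16(K-Z_{\rm eff}):\delta K-\int\Sigma:\delta z\,dx_3+\mathfrak q(\delta K,\delta z).\tag{4.1}$$
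Here $\mathfrak q(\delta K,0)=\frac1{12}|\delta K|^2$. Because $\beta>0$, there is $c_0\in(0,\frac1{12}]$ with $\mathfrak q\ge c_0(|\delta K|^2+\|\delta z\|^2)$. We set $C_1:=(12c_0)^{-1/2}\ge1$.

The fibrewise version of (2.2) is the problem
$$\text{minimize}\quad\mathfrak e(K,z)+\sigma\int|z-z_{\rm old}|\,dx_3\quad\text{over }K\in\mathcal C\text{ and all }z.\tag{4.2}$$

**Lemma 4.1 (Two criteria for global minimality).**

*(a) Let $K\in\mathcal C$. Suppose that $\Sigma\in\sigma\,\partial|\cdot|(z-z_{\rm old})$ a.e., and that $K-Z_{\rm eff}=6p\operatorname{cof}K$ with $|p|\le c_0$. Then $(K,z)$ is the unique solution of (4.2).*

*(b) Let $Z_{\rm eff}$ be computed from $z_{\rm old}$. Suppose that $|\Sigma(K,z_{\rm old})|\le\sigma$ a.e. for all symmetric $K$ with $|K-Z_{\rm eff}|\le C_1|Z_{\rm eff}|$. Then the solutions of (4.2) are the pairs $(K,z_{\rm old})$, where $K$ is a point of $\mathcal C$ nearest to $Z_{\rm eff}$.*

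(Proof in Section 5.5.)

### 4.2 The profile of the plastic strain

We divide the thickness into the layers
$$J_0:=(-\tfrac12,-\tfrac4{15}),\qquad J_2:=(-\tfrac4{15},0),\qquad J_1:=(0,\tfrac12),$$
and put $J:=J_1\cup J_2$. For a scalar function $\zeta(x_3)$ let
$$\mu(\zeta):=\int\zeta\,dx_3,\qquad\kappa(\zeta):=12\int x_3\zeta\,dx_3,\qquad\Pi_1\zeta:=\mu(\zeta)+\kappa(\zeta)x_3,\qquad\Pi_2\zeta:=\mu(\zeta).$$
An oscillation with profile $\zeta$ is accommodated by the strain $\Pi_1\zeta$ if the curvature can follow it, and by $\Pi_2\zeta$ if it cannot.

With $\Lambda:=\frac{201}{200}$, we consider the profiles
$$\zeta_0:=(1+2x_3)\mathbf 1_{J_1}+\mathbf 1_{J_2},\qquad\zeta_1:=\Lambda(1+2x_3)\mathbf 1_{J_1}+\mathbf 1_{J_2},\qquad\zeta_2:=\Lambda\zeta_0 .$$
The increment $\zeta_i-\zeta_{i-1}$ is nonnegative and supported in $J_i$.

One computes $\mu(\zeta_0)=\frac{61}{60}$ and $\kappa(\zeta_0)=\frac{311}{150}>2\cdot\frac{61}{60}$. For $\zeta_1$ and $\zeta_2$ both moments are larger, and $\kappa<3$. Hence, for each of the three profiles, $\Pi_i\zeta\ge\frac{61}{60}\zeta_0$ on $J_i$.

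On the other hand, $(1+2\beta)\zeta\le1.01505\,\zeta_0$, and $\zeta_0\ge1$ on $J$. For $i=1,2$ and $\zeta\in\{\zeta_0,\zeta_1,\zeta_2\}$ we obtain
$$\Pi_i\zeta-(1+2\beta)\zeta\ \ge\ 10^{-3}\ \text{ on }J_i,\qquad\Pi_i\zeta-(1+2\beta)\zeta\ \ge\ -3\ \text{ on }J.\tag{4.3}$$
The second bound uses $\Pi_i\zeta\ge0$ on $J$. The first bound drives the amplification. It will show that, in the layer $J_i$, a fibre that has already flowed is more highly stressed than one that has not.

### 4.3 The loading

Let
$$N:=\operatorname{diag}(1,0,-1),\qquad\hat N:=N/\sqrt2,\qquad D:=\operatorname{diag}(2,1),\qquad z^0:=-\frac{\sigma}{2\beta}\hat N\mathbf 1_J .$$
Note that $\operatorname{dev}\iota(D)=N$.

A *control* is a triple $u=(\zeta,\pi,b)$. Here $\zeta$ is a scalar function supported in $J$, and $b\in\mathbb R$. The function $\pi$ has values in the diagonal $2\times2$ matrices and satisfies $\int\pi\,dx_3=\int x_3\pi\,dx_3=0$. We prescribe $\pi$ only on $J$, and extend it to $J_0$ by the unique affine function that gives these two conditions.

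To a control we associate two plastic strains and a prestrain:
$$\begin{gathered}z^+:=z^0+\zeta N,\qquad z^-:=z^0,\qquad Z^\pm:=\pm\tfrac12\kappa(\zeta)G_1+bG_2,\\ B:=-z^0+\iota\big(x_3Z^+-\pi-\zeta G_1\big).\end{gathered}\tag{4.4}$$
The spontaneous curvature of $z^\pm$ is $Z^\pm$. At curvature $K$, the elastic strains of the two fibres are
$$A'_+=x_3(K-Z^+)+\pi,\qquad A'_-=x_3(K-Z^+)+\pi+\big(\zeta-\mu(\zeta)\big)G_1 .\tag{4.5}$$

Let $L:=1/(4c_0)\ge3$, and let $L'$ be a large constant, fixed in Section 5.5. We use two *active* families of controls and an *idle* one:
$$\begin{aligned}u_1(\zeta):&\quad b=0,&&\pi=\big(\beta\zeta-2\cdot\mathbf 1_{J_2}\big)D&&\text{on }J,\\ u_2(\zeta):&\quad b=L,&&\pi=\big(\beta\zeta-2\cdot\mathbf 1_{J_1}\big)D+\tfrac12\kappa(\zeta)x_3G_1&&\text{on }J,\\ u_0(\zeta,b):&\quad b\in[0,L],&&\pi=-L'\mu(\zeta)D&&\text{on }J.\end{aligned}$$
One *cycle* consists of eight *stages*, namely the straight segments
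$$\begin{aligned}u_0(\zeta_0,0)&\xrightarrow{1}u_1(\zeta_0)\xrightarrow{2}u_1(\zeta_1)\xrightarrow{3}u_0(\zeta_1,0)\xrightarrow{4}u_0(\zeta_1,L)\\&\xrightarrow{5}u_2(\zeta_1)\xrightarrow{6}u_2(\zeta_2)\xrightarrow{7}u_0(\zeta_2,L)\xrightarrow{8}u_0(\zeta_2,0).\end{aligned}\tag{4.6}$$
Plastic flow takes place in stages 2 and 6, and the rulings turn in stages 4 and 8. The last control equals $\Lambda$ times the first.

Fix a small $\theta>0$. For $j\geq1$, on the time interval $[\frac1{j+1},\frac1j]$ we let $u(t)$ run through (4.6) multiplied by $\theta\Lambda^{-j}$. The eight stages take equal time. Each is parametrized by a rescaled copy of one smooth, strictly increasing function whose derivatives all vanish at both ends. We put $u(0):=0$.

The amplitudes decay exponentially in $j$, while the durations decay polynomially. Hence $u\in C^\infty([0,1];L^\infty)$. Through (4.4), this defines $B(t)$ and $z^\pm(t)$.

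Call $t>0$ *regular* if $b(t)\neq\frac12\kappa(\zeta(t))$. Each cycle contains exactly two irregular times, in the interior of stages 4 and 8. For regular $t$ set
$$K^\pm(t):=\begin{cases}\pm\frac12\kappa(\zeta(t))\,G_1&\text{if }b(t)<\frac12\kappa(\zeta(t)),\\[2pt] b(t)\,G_2&\text{if }b(t)>\frac12\kappa(\zeta(t)).\end{cases}\tag{4.7}$$

**Proposition 4.2 (Two compatible fibre evolutions).** *There are $L'$ and $\theta$ with the following property. Let $0<s\le t$ belong to the same stage, and let $t$ be regular. Then $(K^\pm(t),z^\pm(t))$ is the unique solution of (4.2) with prestrain $B(t)$ and $z_{\rm old}=z^\pm(s)$.*

(Proof in Section 5.5.)

Both evolutions start from $z^0$, but only one of them flows. By (4.7), their curvatures are either equal or both multiples of $G_1$. They can therefore be arranged in stripes parallel to $e_2$.

## 5 Proofs

Constants may depend on the material and the loads, but not on $h$ or the partition. We always take $h$ small.

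### 5.1 Pointwise estimates

The distance $d$ comes from a smooth Riemannian metric on the submanifold $SL(3)$, and this metric is Euclidean at $\mathrm{Id}$. Together with $\det(\mathrm{Id}+hz)=1$, this gives, for $z,\hat z\in\mathcal Z_h$,
$$\begin{gathered}c|\hat z-z|\le d_h(z,\hat z)\le C|\hat z-z|,\\ \big|d_h(z,\hat z)-|\hat z-z|\big|+|\operatorname{tr}(\hat z-z)|\le Ch\big(|z|+|\hat z|\big)|\hat z-z|.\end{gathered}\tag{5.1}$$

Since $\nabla_hy=F_{\rm el}(\mathrm{Id}+hz)(\mathrm{Id}-hB)^{-1}$ and $\mathcal K$ is compact,
$$\operatorname{dist}(\nabla_hy,SO(3))\le Ch\big(1+\sqrt{w_h}\big).$$
With Poincaré's inequality we obtain
$$\int_\Omega w_h+\|y\|^2_{H^1}\le C\big(\mathcal E_h(t,y,z)+C\big).\tag{5.2}$$

**Lemma 5.1.** *Fix a value of $\nabla_hy$ in $GL^+(3)$. Let $w$ and $\hat w$ be the values of $w_h$ for two pairs $(z,B)$ and $(\hat z,\hat B)$, where $z,\hat z\in\mathcal Z_h$ and $|B|,|\hat B|\le C$. Put $\delta:=|\hat z-z|+|\hat B-B|$.*

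*(a) $|\hat w-w|\le C(\sqrt w+hw+\delta)\,\delta$.*

*(b) Let $w\le\lambda^2$ and $\delta\le C\lambda$, and let $A,\Sigma$ be given by (3.1) at $(z,B)$. Then*
$$\hat w-w=-\Sigma:(\hat z-z)-2\mathbb LA:(\hat B-B)+O(h\lambda^2\delta+\delta^2).$$

*(c) For $\eta\in\mathbb M$ define $z\oplus\eta$ by $\mathrm{Id}+h(z\oplus\eta)=e^{h\eta}(\mathrm{Id}+hz)$. If $|z|+|\eta|\le C\lambda$, then $z\oplus\eta\in\mathcal Z_h$ and $z\oplus\eta=z+\eta+O(h\lambda|\eta|)$.*

*Proof.* We have $\hat F_{\rm el}=F_{\rm el}X$, where $X$ lies in a fixed compact subset of $GL^+(3)$ and $|X-\mathrm{Id}|\le Ch\delta$. Join $\mathrm{Id}$ to $X$ by a path of length at most $Ch\delta$ in a fixed compact subset of $GL^+(3)$. Along this path the stress bound gives $|\frac{d}{ds}\sqrt W|\le C(1+\sqrt W)|\dot X|$. Hence
$$\Big|\sqrt{W(\hat F_{\rm el})}-\sqrt{W(F_{\rm el})}\Big|\le C\Big(1+\sqrt{W(F_{\rm el})}\Big)h\delta .$$
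Since $h\delta\le C$, this implies (a).

In case (b), $F_{\rm el}=R(\mathrm{Id}+hA)$ with $R\in SO(3)$ and $|A|+|z|\le C\lambda$. Moreover,
$$X=\mathrm{Id}-h(\hat z-z+\hat B-B)+O(h^2\lambda\delta),\qquad DW(\mathrm{Id}+hA)=2h\mathbb LA+O(h^2\lambda^2).$$
Taylor's formula gives (b) with $2(\mathbb LA-\beta z)$ in place of $\Sigma$. By (5.1), passing to the deviator changes the result by $O(h\lambda^2\delta)$.

Part (c) follows by expanding the exponential. ∎

If $\nu>0$, $|z|\le C\lambda$, and $\xi:=(\hat z-z)/\tau$ satisfies $|\xi|\le C\lambda$, then (5.1) and $h\lambda^3=h^{1/4}$ give
$$\psi_\tau(z,\hat z)=\tau\Psi(\xi)+O(\tau h^{1/4}).\tag{5.3}$$

### 5.2 Elastic strain: Proofs of Proposition 3.2 and Corollary 3.3

By (5.1), $|\operatorname{tr}z_h|\le Ch|z_h|^2$. Hence $z$ is trace-free.

**Step 1** (Part (a)). By (5.2), Proposition 3.1(a) applies. On $\mathcal G_h$ we have
$$A_h=E_h(y_h)-\operatorname{sym}(z_h+B(t_h))+O(h\lambda^2),\qquad h^{-2}W(F_{\rm el})=Q(A_h)+O(h\lambda^3).$$
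Since $|\Omega\setminus\mathcal G_h|\to0$, the weak limit of $A_h$ lies in $A+\mathbf H_{\rm rel}$. The strain $A$ is orthogonal to $\mathbf H_{\rm rel}$, so
$$\int_\Omega Q(A_h)=\int_\Omega Q(A)+\int_\Omega Q(A_h-A)+o(1).$$
Also $\|z_h\|^2=\|z\|^2+\|z_h-z\|^2+o(1)$, and the force term converges. This proves (a).

**Step 2** (Part (b)). Put $\hat A:=A(t,\hat v,z)$. Proposition 3.1(b) provides $\hat y_h\to\hat v$, which we may take with mean zero, such that
$$E_h:=E_h(\hat y_h)\to\hat A+\operatorname{sym}(z+B(t))\quad\text{strongly in }L^2 .$$
The uniform bounds in that proposition keep $F_{\rm el}$ in a fixed compact subset of $GL^+(3)$. On this set $W\le C\operatorname{dist}^2(\cdot,SO(3))$.

Where $|E_h|+|z_h|\le\lambda$, we have
$$h^{-2}W(F_{\rm el})=Q\big(E_h-B(t_h)-z_h\big)+O(h\lambda^3).$$
The remaining set has vanishing measure, and on it
$$h^{-2}W(F_{\rm el})\le C\big(1+|E_h|^2+|z|^2+|z_h-z|^2\big).$$
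Therefore
$$\int_\Omega h^{-2}W(F_{\rm el})\le\int_\Omega Q\big(\hat A-(z_h-z)\big)+C\|z_h-z\|^2+o(1).$$
The mixed term in $Q$ tends to zero because $z_h-z\rightharpoonup0$. Adding the hardening and force terms gives (b).

**Step 3** (The corollary). Compare (a) with (b) for $\hat v=v$. This bounds $\|A_h-A\|^2$ and $\int_{\Omega\setminus\mathcal G_h}h^{-2}W(F_{\rm el})$ by $C\|z_h-z\|^2+o(1)$. The other terms follow from (3.1) and $\int_{\Omega\setminus\mathcal G_h}|z|^2\to0$. If $z_h\to z$ strongly, comparison with an arbitrary $\hat v$ shows that $v$ is a minimizer. ∎

### 5.3 Fixed partitions: Proof of Theorem 2.3

We argue by induction and assume $z_{h,k-1}\to z_{k-1}$ in $L^2$. By (5.1), for sequences bounded in $L^2$ the dissipation differs from $\sigma\|z-z_{h,k-1}\|_{L^1}$ by $O(h)$.

Given $(\hat v,\hat z)$, let $\hat z_h:=0\oplus(\hat z\,\mathbf 1_{\{|\hat z|\le\lambda\}})$. Then $\hat z_h\to\hat z$ in $L^2$. By Proposition 3.2(b), the upper limit of the incremental infima is at most the value of (2.2) at $(\hat v,\hat z)$.

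In particular the energies at step $k$ are bounded. Along a subsequence, $z_{h,k}\rightharpoonup z_k$ and $y_{h,k}\to v_k$. Proposition 3.2(a) and weak lower semicontinuity of the $L^1$ norm give
$$\begin{aligned}&\mathcal E_0(t_k,v_k,z_k)+\sigma\|z_k-z_{k-1}\|_{L^1}+\beta\limsup_{h\to0}\|z_{h,k}-z_k\|^2\\&\qquad\le\mathcal E_0(t_k,\hat v,\hat z)+\sigma\|\hat z-z_{k-1}\|_{L^1}.\end{aligned}$$
Thus $(v_k,z_k)$ is a minimizer. The choice $(\hat v,\hat z)=(v_k,z_k)$ gives strong convergence. ∎

### 5.4 Viscoplastic plates: Proof of Theorem 2.5

We drop the index $h$ from the discrete solution. Put $\xi_k:=(z_k-z_{k-1})/\tau_k$, and let $w_k$ be the density $w_h$ at $(t_k,y_k,z_k)$.

**Step 1** (A priori bounds). We use $(y_{k-1},z_{k-1})$ as a competitor at step $k$. By Lemma 5.1(a) and (5.2), its energy changes between $t_{k-1}$ and $t_k$ by at most $C\tau_k(\mathcal E_h(t_{k-1},y_{k-1},z_{k-1})+C)$. The discrete Gronwall lemma and (5.1) yield
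$$\max_k\Big(\int_\Omega w_k+\|y_k\|_{H^1}\Big)+\sum_k\tau_k\|\xi_k\|^2\le C .$$

Hence the piecewise affine interpolant $\tilde z_h$ is bounded in $H^1(0,T;L^2)$. Along a subsequence it converges weakly in this space to some $z$, and $\tilde z_h(t)\rightharpoonup z(t)$ for every $t$. The left- and right-continuous piecewise constant interpolants differ from $\tilde z_h$ by $o(1)$ in $L^2(\Omega)$, uniformly in $t$.

**Step 2** (An approximate flow rule). Freeze $t_k$ and $y_k$, and consider at each $x\in\Omega$ the function
$$\hat z\mapsto w_h(\hat z)+\psi_{\tau_k}(z_{k-1},\hat z)\quad\text{on }\mathcal Z_h .$$
Let $r_k(x)\geq0$ be the difference between its value at $z_k(x)$ and its minimum. A measurable selection of minimizers is an admissible competitor, so $\int_\Omega r_k\le\alpha_h\tau_k$. Put $r_0:=0$.

Comparison with $\hat z=z_{k-1}$ and Lemma 5.1(a) give
$$c|\xi_k|^2\le C\big(\sqrt{w_k}+hw_k+\tau_k|\xi_k|\big)|\xi_k|+r_k/\tau_k .$$
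Once the mesh is small, it follows that
$$|\xi_k|\le C\big(\sqrt{w_k}+hw_k+\sqrt{r_k/\tau_k}\big).\tag{5.4}$$

Let $\mathcal G_k:=\{w_k\le\lambda^2,\ r_k\le\tau_k\}$ for $k\ge1$, and $\mathcal G_0:=\{w_0\le\lambda^2\}$. Then $|\Omega\setminus\mathcal G_k|\le Ch^{1/2}+\alpha_h$, so these sets are good. Define $A_k$ and $\Sigma_k$ by (3.1) with these sets, and put $g_k:=g(\Sigma_k)$.

On $\mathcal G_k$, the quantities $\xi_k$, $z_{k-1}$ and $g_k$ are $O(\lambda)$. We compare there with $\hat z=z_{k-1}\oplus\tau_kg_k$. Lemma 5.1(b), (c) and (5.3) give
$$\big(\Psi(\xi_k)-\Sigma_k:\xi_k\big)-\big(\Psi(g_k)-\Sigma_k:g_k\big)\le\frac{r_k}{\tau_k}+Ch^{1/4}+C\tau_k|\xi_k-g_k|^2 .$$
The function $\xi\mapsto\Psi(\xi)-\Sigma_k:\xi$ is uniformly convex and minimal at $g_k$. So the left side is at least $\frac\nu2|\xi_k-g_k|^2$, and
$$\int_{\mathcal G_k}|\xi_k-g(\Sigma_k)|^2\le C(\alpha_h+h^{1/4}).\tag{5.5}$$

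**Step 3** (Propagation of compactness). Let $\omega_h(t):=\|\tilde z_h(t)-z(t)\|^2$ and $\omega:=\limsup_h\omega_h$. A bar denotes the interpolant that takes the value with index $k$ on $(t_{k-1},t_k]$. By Step 1 and the convergence of the initial data,
$$\omega_h(t)=2\int_0^t\!\!\int_\Omega(\bar z_h-z):\bar\xi_h\,dx\,ds+o(1).$$

On $\bar{\mathcal G}_h$ we may replace $\bar\xi_h$ by $g(\bar\Sigma_h)$, by (5.5). On the complement, the term $z:\bar\xi_h$ contributes $o(1)$, because $\bar\xi_h$ is bounded in $L^2$ and the complement has vanishing measure. For the remaining term, (5.4) and the bounds $|z_k|\le C\sqrt{w_k}$ and $h|z_k|\le C$ give
$$|z_k||\xi_k|\le C\big(w_k+r_k/\tau_k\big).$$
Altogether,
$$\omega_h(t)\le C\int_0^ta_h(s)\,ds+o(1),\qquad a_h:=\Big|\int_\Omega(\bar z_h-z):g(\bar\Sigma_h)\Big|+\int_{\Omega\setminus\bar{\mathcal G}_h}\bar w_h .$$
The functions $a_h$ are uniformly bounded.

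Fix $s>0$ and pass to a subsequence that realizes $\limsup_h a_h(s)$. Each $y_k$ with $k\geq1$ minimizes $\mathcal E_h(t_k,\cdot,z_k)$ up to $\alpha_h\tau_k$. So Corollary 3.3 provides a further subsequence and some $\Sigma\in L^2$ with
$$\|\bar\Sigma_h(s)-\Sigma\|^2+\int_{\Omega\setminus\bar{\mathcal G}_h(s)}\bar w_h(s)\le C\omega(s)+o(1).$$
Since $\int_\Omega(\bar z_h(s)-z(s)):g(\Sigma)\to0$ and $g$ is Lipschitz, we conclude that $\limsup_ha_h(s)\le C\omega(s)$.

Fatou's lemma gives $\omega(t)\le C\int_0^t\omega\,ds$, and hence $\omega=0$. By equicontinuity this proves (a). Part (b) follows from Corollary 3.3 for $t>0$, and from the choice of data for $t=0$.

**Step 4** (An energy–dissipation inequality). At step $k$ we now use the competitor $(y_{k-1},\hat z)$, where $\hat z=z_{k-1}\oplus\tau_kg_{k-1}$ on $\mathcal G_{k-1}$ and $\hat z=z_{k-1}$ elsewhere.

On $\mathcal G_{k-1}$, Lemma 5.1(b), (c) and (5.3) show that its density $w_h+\psi_{\tau_k}$ at time $t_k$ equals
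$$w_{k-1}-\tau_k\Psi^*(\Sigma_{k-1})-2\mathbb LA_{k-1}:\big(B(t_k)-B(t_{k-1})\big)+\tau_k\,O\big(h^{1/4}+\tau_k(1+w_{k-1})\big).$$
On the complement, the density differs from $w_{k-1}$ by at most $C\tau_k(\sqrt{w_{k-1}}+hw_{k-1}+\tau_k)$. The integral of this error over $\Omega\setminus\mathcal G_{k-1}$ is $o(1)\tau_k$, uniformly in $k$.

For $t\in[t_{k-1},t_k)$ define the uniformly bounded functions
$$p_h(t):=\int_\Omega\Psi^*(\Sigma_{k-1})+2\mathbb LA_{k-1}:\dot B(t)+\dot f(t)\cdot y_{k-1}\,dx .$$
We sum over $k$ and apply (5.3) on $\mathcal G_k$ to the dissipation of the solution. This gives
$$\mathcal E_h(T,y_h(T),z_h(T))+\int_0^T\!\!\int_\Omega\Psi\big(\mathbf 1_{\bar{\mathcal G}_h}\bar\xi_h\big)+\int_0^Tp_h\le\mathcal E_h(0,y_{h,0},z_{h,0})+o(1).$$

Let $m(t):=\min_{\mathcal V}\mathcal E_0(t,\cdot,z(t))$ and $p:=\liminf_hp_h$. We have $\mathbf 1_{\bar{\mathcal G}_h}\bar\xi_h\rightharpoonup\dot z$ in $L^2((0,T)\times\Omega)$. Proposition 3.2(a), the convexity of $\Psi$, Fatou's lemma and the choice of data yield
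$$m(T)-m(0)+\int_0^T\Big(\int_\Omega\Psi(\dot z)\,dx+p\Big)dt\le0 .\tag{5.6}$$

**Step 5** (The flow rule). The minimizers of $\mathcal E_0(t,\cdot,z(t))$ are bounded in $H^2$, uniformly in $t$. Hence $m$ is absolutely continuous.

Let $t\in(0,T)$ be a point where $m$ and $z$ are differentiable. Choose a subsequence with $p_h(t)\to p(t)$ to which Corollary 3.3 applies. We obtain an accumulation point $v(t)$ of $y_h(t)$ that is a minimizer, and the strains and stresses converge strongly. With $\Sigma=\Sigma(t,v(t),z(t))$, it follows that
$$p(t)=\int_\Omega\Psi^*(\Sigma)\,dx-\partial_t\mathcal E_0(t,v(t),z(t)).$$

The function $s\mapsto\mathcal E_0(s,v(t),z(s))-m(s)$ is nonnegative and vanishes at $s=t$. Therefore
$$m'(t)=\partial_t\mathcal E_0(t,v(t),z(t))-\int_\Omega\Sigma:\dot z\,dx .$$
Combining the two identities gives
$$m'(t)+\int_\Omega\Psi(\dot z)\,dx+p(t)=\int_\Omega\Psi(\dot z)+\Psi^*(\Sigma)-\Sigma:\dot z\,dx\ \ge0 .$$
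The left side is integrable in $t$, and its integral is nonpositive by (5.6). So the Fenchel inequality is an equality for almost every $t$, which means $\dot z=g(\Sigma)$. This proves (c). ∎

### 5.5 The fibre problem: Proofs of Lemma 4.1 and Proposition 4.2

*Proof of Lemma 4.1.* Let $\mathcal F$ be the functional in (4.2).

(a) If $K$ and $K+\delta K$ lie in $\mathcal C$, then $\operatorname{cof}K:\delta K=-\det\delta K$. Moreover $|\det\delta K|\le\frac12|\delta K|^2$. By (4.1) and the subgradient inequality,
$$\mathcal F(K+\delta K,z+\delta z)-\mathcal F(K,z)\ge-p\det\delta K+\mathfrak q(\delta K,\delta z)\ge\tfrac{c_0}2\big(|\delta K|^2+\|\delta z\|^2\big).$$

(b) Expanding at $(Z_{\rm eff},z_{\rm old})$ gives, for all $(K,z)$,
$$\mathcal F(K,z)\ge\mathcal F(Z_{\rm eff},z_{\rm old})+c_0|K-Z_{\rm eff}|^2,\qquad\mathcal F(K,z_{\rm old})=\mathcal F(Z_{\rm eff},z_{\rm old})+\tfrac1{12}|K-Z_{\rm eff}|^2 .$$
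So any pair that does at least as well as $(0,z_{\rm old})$ satisfies $|K-Z_{\rm eff}|\le C_1|Z_{\rm eff}|$. For such $K$, expanding at $(K,z_{\rm old})$ gives
$$\mathcal F(K,z)\ge\mathcal F(K,z_{\rm old})+c_0\|z-z_{\rm old}\|^2 .$$
It remains to minimize $|K-Z_{\rm eff}|$ over $\mathcal C$. ∎

*Proof of Proposition 4.2.* Write the driving stresses of the two fibres as $\Sigma^\pm=\sigma\hat N\mathbf 1_J+Y^\pm$. Then
$$Y^+=2\operatorname{dev}\iota(A'_+)-2\beta\zeta N,\qquad Y^-=2\operatorname{dev}\iota(A'_-).$$
By (4.5), $Y^\pm$ is linear in $(u,K)$. In Steps 1 and 2 we consider the unscaled cycle (4.6).

**Step 1** (Active controls). Let $u=u_i(\zeta)$, and let $K=K^\pm$ be given by (4.7). Put $\rho:=2\cdot\mathbf 1_{J\setminus J_i}$. From (4.5) we obtain, on $J$,
$$A'_+=(\beta\zeta-\rho)D,\qquad A'_-=A'_++(\zeta-\Pi_i\zeta)G_1 .$$
Since $N:N=2$ and $N:\iota(G_1)=1$, it follows that on $J$
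$$Y^+=-2\rho N,\qquad N:Y^-=-2\big(\Pi_i\zeta-(1+2\beta)\zeta+2\rho\big).$$
Thus $Y^+=0$ on $J_i$, and $N:Y^+=-8$ on $J\setminus J_i$. By (4.3), $N:Y^-\le-10^{-3}$ on all of $J$.

**Step 2** (Idle controls). Let $u=u_0(\zeta,b)$ with $\zeta\in\{\zeta_0,\zeta_1,\zeta_2\}$ and $0\le b\le L$. Let $|K-Z^\pm|\le C_1|Z^\pm|$. On $J$ we have $Y^\pm=-2L'\mu(\zeta)N+O(1)$, where the error does not depend on $L'$. We fix $L'$ so large that $N:Y^\pm\le-1$ on $J$.

**Step 3** (Choice of $\theta$). All the functions $Y^\pm$ in Steps 1 and 2 are bounded by one constant. Multiplying $(u,K)$ by $\vartheta\in(0,\theta]$ replaces $Y^\pm$ by $\vartheta Y^\pm$.

On $J$ we have
$$|\sigma\hat N+\vartheta Y^\pm|^2=\sigma^2+\sqrt2\,\sigma\vartheta\,N:Y^\pm+\vartheta^2|Y^\pm|^2 ,$$
and at each point either $Y^\pm=0$ or $N:Y^\pm\le-10^{-3}$. On $J_0$ we have $|\Sigma^\pm|\le C\vartheta$. For small $\theta$ we therefore get $|\Sigma^\pm|\le\sigma$ on the whole fibre, in all the cases of Steps 1 and 2.

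**Step 4** (Stages 4 and 8). Here the controls are idle and $z^\pm$ is constant in time, so Lemma 4.1(b) applies. At regular times, $K^\pm$ is the unique point of $\mathcal C$ nearest to the diagonal matrix $Z^\pm$.

**Step 5** (The other stages). Within each of these stages, $K^\pm$ and $\Sigma^\pm$ are affine in the stage parameter. The bound $|\Sigma^\pm|\le\sigma$ holds at both ends by Step 3, because $|K^\pm-Z^\pm|\le|Z^\pm|$. By convexity it holds throughout the stage.

The plastic strain changes only for the fibre $+$ in stages 2 and 6. There $z^+(t)-z^+(s)$ is a nonnegative multiple of $N$, supported in $J_1$ or $J_2$ respectively. On that layer $\Sigma^+=\sigma\hat N$ by Step 1. So the first condition of Lemma 4.1(a) holds.

In stages 1–3 we have $K^\pm=Z^\pm$, and the second condition holds with $p=0$. In stages 5–7,
$$K^\pm-Z^\pm=\mp\tfrac12\kappa(\zeta)G_1,\qquad\operatorname{cof}K^\pm=bG_1 .$$
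Hence $|p|=\kappa(\zeta)/(12b)\le1/(4L)=c_0$. In both cases Lemma 4.1(a) gives the claim. ∎

### 5.6 The counterexample: Proof of Theorem 2.6

**Step 1** (The limit data). Take $B$ and $z^0$ from Section 4.3, and let $v^0$ be the flat embedding of $S$ with mean zero. At $t=0$ we have $z^0+B(0)=0$, so $A=0$ and $\Sigma=\sigma\hat N\mathbf 1_J$. Lemma 4.1(a) with $K=0$ and $p=0$ shows that $(v^0,z^0)$ is stable.

Set $z(t):=\frac12(z^+(t)+z^-(t))$. Let $T_*$ be the part of stage 4 of the cycle $j=1$ on which $0<b(t)<\frac12\kappa(\zeta(t))$.

The spontaneous curvature of $z(t)$ is $\frac12(Z^++Z^-)=b(t)G_2$. By (2.1),
$$\mathcal E_0(t,v,z(t))=\frac1{12}\int_S|\mathrm{II}_v-b(t)G_2|^2\,dx'+\text{const}.$$
For $t\in T_*$, bending a flat plate to the curvature $sG_2$ lowers this energy for all small $s>0$. This proves the last assertion of the theorem.

**Step 2** (Striped solutions of the limit problem). Fix $n\in\mathbb N$. Choose a partition with $t_1=\frac1{n+1}$ and mesh at most $\frac1n$. We require that it contains all endpoints of stages in $[t_1,1]$, and that all its positive nodes are regular.

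Let $\chi_n(x_1)$ be the indicator function of the set where the fractional part of $nx_1$ is less than $\frac12$. Define
$$z^n(t):=\chi_nz^+(t)+(1-\chi_n)z^-(t),\qquad K^n(t):=\chi_nK^+(t)+(1-\chi_n)K^-(t).$$
By (4.7), $K^n(t)$ is either a bounded function of $x_1$ times $G_1$, or a constant multiple of $G_2$. In both cases it is the second fundamental form of a cylindrical $v^n(t)\in\mathcal V$. The Gauss–Weingarten equations determine $v^n(t)$ up to a rotation.

Consider the incremental problem (2.2) with initial value $z_0:=z^n(t_1)$. For any competitor, the functional is the integral over $S$ of the fibre functionals (4.2), evaluated at curvatures in $\mathcal C$. By Proposition 4.2, the pair $(v^n(t_k),z^n(t_k))$ minimizes on almost every fibre, and the fibre minimizers are unique. For $k=1$ we use the case $s=t$. By induction, these pairs are the only solution of the incremental problem, up to rotations.

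**Step 3** (Three-dimensional solutions for fixed $n$). Take $z_{h,0}:=0\oplus z^n(t_1)$, and let $y_{h,0}$ be $(x',hx_3)$ minus its mean. By Theorem 2.3 and Step 2, there are $h_n>0$ and $\alpha^{(n)}>0$ with the following property. For $h\le h_n$, every $\alpha^{(n)}$-solution satisfies
$$\max_{k\ge1}\Big(\|z_{h,k}-z^n(t_k)\|+\min_{R\in SO(3)}\|y_{h,k}-Rv^n(t_k)\|_{H^1}\Big)\le\frac1n .\tag{5.7}$$
Indeed, otherwise there would be a sequence of solutions with $h\to0$ and $\alpha\to0$ that contradicts Theorem 2.3.

**Step 4** (Diagonal sequence). Given $\alpha_h\to0$, let $n=n(h)$ tend to infinity so slowly that $h\le h_n$ and $\alpha_h\le\alpha^{(n)}$ for small $h$. We use the corresponding partitions and initial states.

Since $\|z^n(t_1)-z^0\|_{L^\infty}\le C\Lambda^{-n}$, we have $z_{h,0}\to z^0$ uniformly. At time zero,
$$F_{\rm el}=\mathrm{Id}+h\big(z^0-z^n(t_1)\big)+O(h^2).$$
Hence $\mathcal E_h(0,y_{h,0},z_{h,0})\to\beta\|z^0\|^2=\mathcal E_0(0,v^0,z^0)$, and the data are well prepared.

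The mesh tends to zero, $z^\pm$ is continuous in time, and $\chi_n\rightharpoonup\frac12$. So (5.7) gives (a).

For $t\in T_*$ and small $h$, the last node $t_k\le t$ lies in $T_*$. At this node,
$$\mathrm{II}_{v^n(t_k)}=(\chi_n-\tfrac12)\,\kappa(\zeta(t_k))\,G_1\rightharpoonup0 .$$
The maps $v^n(t_k)$ are bounded in $H^2$, and $v\mapsto\mathrm{II}_v$ is weakly continuous on $\mathcal V$. By (5.7), every accumulation point of $y_h(t)$ is flat. This proves (b). ∎

**Remark 5.2 (Unperturbed initial data).** Replace $z_{h,0}$ by $0\oplus z^0$ and keep all later states. By the triangle inequality, the error in the first step grows by at most $C\Lambda^{-n}$, while that step has length $\frac1{n+1}$. We obtain $\alpha_h'$-solutions with
$$\alpha_h'=\alpha_h+C(n+1)\Lambda^{-n}\to0 .$$
They start from a plastic strain that is independent of $x'$, and they have the same unstable limit.
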